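\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liep}{\mathfrak{p}}
\newcommand{\liet}{\mathfrak{t}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Vir}{\mathrm{Vir}}

\begin{document}

\title{Vanishing cycles, vertex operators, and physical states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Lie algebra generated by the vertex operators of the
vanishing cycles of an isolated hypersurface singularity. For every
singularity other than a cusp, it is the Lie algebra of all physical
states of the Milnor lattice. This gives a closed formula for all of its
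root multiplicities. For the cusps the statement is false. If the
singularity is not simple and its intersection form is non-degenerate,
then the Lie algebra is simple exactly when the Milnor number differs
from $26$. We also find its invariants in all tensor powers of the
lattice vertex algebra. As a consequence, the $W$-algebra of a non-simple
singularity is either the Virasoro algebra or central, and the bilinear
operator of Kac and Wakimoto has no finite analogue beyond the $ADE$ case.
\end{abstract}

\maketitle

\section{Introduction}

The Lie algebra of physical states of an even lattice was defined by
R.~Borcherds \cite{B} as the quotient
\begin{equation}\label{phys}
\liep=P^1/L_{-1}P^0,\qquad [a,b]=a_{(0)}b .
\end{equation}
We are interested in lattices that come from an isolated critical point of
a holomorphic function $f:(\C^{2l+1},0)\to(\C,0)$. We use the following
notation:
\begin{itemize}
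\item $Q$ is the Milnor lattice, and its rank $N$ is the Milnor number.
\item $(\cdot|\cdot)$ is the intersection form multiplied by $(-1)^l$,
and $R\subset Q$ is its radical.
\item $\Delta\subset Q$ is the set of vanishing cycles. They satisfy
$(\ga|\ga)=2$, and the reflections $s_\ga$ generate the monodromy group $W$.
\item $V=\bigoplus_{\gb\in Q}V(\gb)$ is the lattice vertex algebra of $Q$,
and $e^\gb$ is the vector of lowest weight in $V(\gb)$.
\item $L_n$ are the Virasoro operators, and $P^h\subset V$ is the space of
primary vectors of weight $h$ (see Section \ref{states}).
\item $p_d(n)$ is the coefficient of $q^n$ in $\prod_{m\geq1}(1-q^m)^{-d}$.
\end{itemize}

The vanishing cycles single out a subalgebra of $\liep$. We denote by
$\lieg$ the Lie algebra generated by the vectors $e^\ga$, $\ga\in\Delta$,
and call it the {\em Lie algebra of the singularity}. It is graded by $Q$.
It is already generated by the $2N$ vectors $e^{\pm\ga_i}$, where
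$\ga_1,\dots,\ga_N$ is a distinguished basis.

\medskip

For a simple singularity, $\lieg$ is the simple Lie algebra of the same
type, and the Fourier modes of the vertex operators generate its
affinization \cite{FK,Se}. Givental and Milanov \cite{GM} constructed
vertex operators $\Gamma^\ga_\tau(\lambda)$ from the periods of the
vanishing cycles, and used them to write Hirota equations for the total
descendant potential. Frenkel, Givental and Milanov \cite{FGM} identified
these equations with the principal Kac--Wakimoto hierarchy \cite{KW}. They
pointed out that the operators $\Gamma^\ga_\tau(\lambda)$ exist for
general singularities and should be the fields of the vectors $e^\ga$ in a
twisted $V$-module; see \cite{M1} for the later development. Their stated
aim was to find the place of these operators in representation theory. The
first thing one needs to know for this is which Lie algebra they generate.

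The problem of describing the Lie algebra of a singularity is older. It
goes back to P.~Slodowy \cite{Sl} and K.~Saito \cite{Sa}, and $\lieg$ is
a quotient of Slodowy's intersection matrix algebra. For simple elliptic
singularities $\lieg$ is a toroidal algebra \cite{SY}, and Hirota equations
in this case were recently found by Milanov \cite{M2}. For all remaining
singularities the intersection form is indefinite. Here the inclusion
$\lieg\subset\liep$ gives an upper bound for the root multiplicities
\cite{B}. To our knowledge, the multiplicities themselves were not known
for any such singularity. The Kac--Moody algebra $E_{10}$ suggests that
they should be hard to find: it is much smaller than the corresponding
algebra of physical states, and no closed formula for its multiplicities is
known (see \cite{GN}).

Our main result is that this difficulty occurs only for the cusps
$T_{a,b,c}$, where $1/a+1/b+1/c<1$.

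\bigskip

{\bf Theorem.} {\em Let $f$ be an isolated hypersurface singularity. Then
\[ \lieg=\liep \]
if and only if $f$ is not a cusp. In this case
\begin{equation}\label{mult}
\dim\lieg_\gb=p_{N-1}(n)-p_{N-1}(n-1),\qquad n=1-\tfrac12(\gb|\gb),
\end{equation}
for all $\gb\in Q\setminus R$. Moreover, $\dim\lieg_\gb=N-1$ for non-zero
$\gb\in R$, and $\dim\lieg_0=N$.}

\bigskip

For example, the Milnor lattice of $x^2+y^3+z^7$ is the even unimodular
lattice of signature $(10,2)$. The non-zero vectors of square
$2,0,-2,-4,-6$ are roots of multiplicity $1,10,66,341,1507$. The Lie
algebra generated by all Fourier modes of the vertex operators, which is
the analogue of the affine Kac--Moody algebra, is obtained by applying the
same result to a lattice of rank $N+1$ (Corollary \ref{affine}).

The proof uses the operators of Del Giudice, Di Vecchia and Fubini
\cite{DDF}, whose relevance to root multiplicities is well known
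\cite{Fr,GN}. They produce only the transverse states, which is not
enough. In the light-cone description of a string, the longitudinal
states appear when one applies a Lorentz transformation to the transverse
ones \cite{Br,GGRT}. The new point is that a lattice with {\em two}
hyperbolic planes has enough such transformations in its reflection group,
and that every root space of $\lieg$ is then stable under their
logarithms. By a theorem of W.~Ebeling \cite{E1,E2}, almost all Milnor
lattices are of this kind.

\medskip

We also describe how $\lieg$ acts on $V$. In the $ADE$ case, the
$\lieg$-invariants in $V$ form the $W$-algebra whose constraints on the
total descendant potential were proved by Bakalov and Milanov \cite{BM}.
The Kac--Wakimoto equations come from a $\lieg$-invariant vector
$\sum_\ga\pm e^\ga\otimes e^{-\ga}+\cdots$ in $V\otimes V$. Both
constructions make sense for any singularity, and one would like to know
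what they give. Theorem \ref{inv} answers this question. If $f$ is not
simple, then $V^\lieg$ is the Virasoro vertex algebra when $R=0$ and is
central when $R\neq0$, and
\[ (V^{\otimes k})^\lieg=(V^\lieg)^{\otimes k}\quad\text{for all }k. \]
So any further constraint of this kind requires a completion of $V$ or of
$V\otimes V$. We do not construct such constraints here. When $R=0$,
Theorem \ref{irr} adds that the spaces of primary vectors are irreducible
$\lieg$-modules modulo null vectors, and that $\lieg$ is simple if and only
if $N\neq26$. An example with $R=0$ and $N=26$ is $x^2+y^3+z^{14}$.

\medskip

Section \ref{states} collects the facts about physical states that we need.
In Section \ref{planes} we prove the generation theorem for lattices with
two hyperbolic planes. In Section \ref{sing} we apply it to singularities
and treat the cusps. Section \ref{duality} is devoted to invariants and
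irreducibility.

\section{The Lie algebra of physical states}\label{states}

In this section $Q$ is any even lattice of rank $N$, possibly degenerate.
Let $R$ be its radical and put $\lieh=\C\otimes Q$. General references are
\cite{B,K}.

To $x\in\lieh$ one associates modes $x_n$, $n\in\Z$. They satisfy
$[x_n,y_{-n}]=n(x|y)$, and all other commutators vanish. Let $F$ be the
polynomial algebra generated by the $x_{-n}$ with $n>0$. It is graded by
the {\em level}, with $x_{-n}$ of level $n$. Then $V(\gb)=F e^\gb$, and we
often identify $V(\gb)$ with $F$. On this space $x_0$ is the scalar
$(x|\gb)$, and $x_n$ is a derivation for $n>0$. The vertex operators are
\begin{equation}\label{vop}
Y(e^\ga,z)=e^\ga z^{\ga_0}\exp\Big(\sum_{n>0}\ga_{-n}\frac{z^n}{n}\Big)
\exp\Big(-\sum_{n>0}\ga_n\frac{z^{-n}}{n}\Big),
\end{equation}
where $e^\ga e^\gb=\pm e^{\ga+\gb}$. These signs will play no role. We
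write $a_{(0)}$ for the residue of $Y(a,z)$. Formula \eqref{vop} gives
\begin{equation}\label{bracket}
e^\ga_{(0)}e^{\ga'}=\pm\,\ga_{-1}e^{\ga+\ga'}\qquad\text{if }(\ga|\ga')=-2.
\end{equation}

If $R=0$, then $V$ has a Virasoro field of central charge $N$. In general
we embed $Q$ in a non-degenerate even lattice. The resulting operators
$L_n$ with $n\geq-1$ preserve $V$. They do not depend on the embedding,
since they are determined by $[L_n,x_m]=-mx_{m+n}$ and
\[ L_{-1}e^\gb=\gb_{-1}e^\gb,\qquad L_0e^\gb=\tfrac12(\gb|\gb)e^\gb,\qquad
L_ne^\gb=0\quad(n>0). \]
It follows that on $V(\gb)=F$ we have
\begin{equation}\label{Ln}
L_n=\gb_n+L_n^F\qquad(n\neq0),
\end{equation}
where $L_n^F$ is the action on $V(0)=F$. The operators $L_n^F$ commute with
all isometries of $\lieh$. The operator $L_{-1}$ is injective on $V(\gb)$
for $\gb\neq0$, as one sees from the terms of top polynomial degree.

Let $P^h(\gb)$ consist of those $v\in V(\gb)$ for which $L_0v=hv$ and
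$L_nv=0$ for all $n>0$. This space lies in level $h-\frac12(\gb|\gb)$ and
is finite-dimensional. Put $P^h=\bigoplus_\gb P^h(\gb)$. By \cite{B},
formula \eqref{phys} defines a $Q$-graded Lie algebra $\liep=\liep(Q)$. It
acts on $V$ by the derivations $a_{(0)}$, which commute with the $L_n$. In
particular, each $P^h$ is a $\liep$-module.

\begin{lemma}\label{sl2}
Let $\ga\in Q$ and $(\ga|\ga)=2$.

{\rm(a)} If $(\gb|\ga)\geq1$, then
$e^\ga_{(0)}:P^h(\gb-\ga)\to P^h(\gb)$ is surjective.

{\rm(b)} There is an automorphism $r_\ga$ of $V$ that preserves every
subspace stable under $e^{\pm\ga}_{(0)}$ and acts by
\[ \varphi\, e^\gb\mapsto c_\gb\,(s_\ga\varphi)\,e^{s_\ga\gb},\qquad
\varphi\in F, \]
where the $c_\gb$ are non-zero constants.
\end{lemma}

\begin{proof}
The operators $e^{\pm\ga}_{(0)}$ and $\ga_0$ span a copy of
$\mathfrak{sl}_2$. For given $\gb$ and $h$, only finitely many vectors
$\gb+j\ga$ have square at most $2h$. Hence the weight $h$ part of
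$\bigoplus_jV(\gb+j\ga)$ is a finite-dimensional $\mathfrak{sl}_2$-module,
in which $\ga_0$ acts on the $j$-th summand by $(\gb|\ga)+2j$. Its primary
vectors form a submodule. In a finite-dimensional module, the raising
operator maps onto every weight space of positive weight. This proves (a).

For (b), let $r_\ga$ be the usual Weyl element, a product of three
exponentials of locally nilpotent derivations. It is an automorphism of the
vertex algebra. It acts as $s_\ga$ on the level one part $\lieh$ of
$V(0)$, and so conjugates $x_n$ into $(s_\ga x)_n$. It maps $V(\gb)$ to
$V(s_\ga\gb)$ and preserves weights, and so takes $e^\gb$ to a multiple of
$e^{s_\ga\gb}$.
\end{proof}

\section{Lattices with two hyperbolic planes}\label{planes}

Throughout this section we assume that there is an orthogonal decomposition
\begin{equation}\label{complete}
Q=U\oplus U'\oplus K,\qquad U=\Z\gd+\Z\gd',\qquad U'=\Z\eta+\Z\eta'.
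\end{equation}
Here $\gd,\gd',\eta,\eta'$ are isotropic, $(\gd|\gd')=(\eta|\eta')=1$, and
$K$ is an even lattice, possibly degenerate, that contains the root lattice
$A_2$. We put
\begin{equation}\label{Delta}
\Delta=\{\ga\in Q\ |\ (\ga|\ga)=2,\ (\ga|Q)=\Z\}.
\end{equation}
As before, $W$ is generated by the $s_\ga$, and $\lieg\subset\liep$ by the
$e^\ga$, for $\ga\in\Delta$.

\subsection{Transvections}

For $y\in\lieh$ orthogonal to $\gd$, the Eichler transvection is
\[ E_{\gd,y}=\exp J_{\gd,y},\qquad J_{\gd,y}\,x=(x|\gd)\,y-(x|y)\,\gd . \]
The operator $J_{\gd,y}$ is nilpotent, and
$E_{\gd,y}E_{\gd,y'}=E_{\gd,y+y'}$. Write $U^\perp=U'\oplus K$ and
$\liet=\C\otimes U^\perp$.

\begin{lemma}\label{transv}
We have $E_{\gd,y}\in W$ for all $y\in U^\perp$, and
$x_{-1}e^{m\gd}\in\lieg$ for all $x\in\liet$ and $m\in\Z$. The same holds
with $\gd'$ in place of $\gd$, and with the roles of $U$ and $U'$ exchanged.
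\end{lemma}

\begin{proof}
The set $\Delta\cap U^\perp$ generates the group $U^\perp$. Indeed, it
contains $\ga$, $\ga+\eta$ and $\ga+\eta'$ for a root $\ga$ of $A_2$, and
it contains $x+\eta+(1-\frac12(x|x))\eta'$ for every $x\in K$.

If $\ga\in\Delta\cap U^\perp$, then $\pm\ga+m\gd\in\Delta$ for all $m$.
A direct computation gives $s_\ga s_{\ga+\gd}=E_{\gd,\ga}$, and
\eqref{bracket} gives $[e^\ga,e^{-\ga+m\gd}]=\pm\ga_{-1}e^{m\gd}$. Both
claims now follow by additivity in $\ga$.
\end{proof}

\subsection{Transverse and longitudinal states}

Fix $h\in\Z$. Let $M\subset P^h$ be the $\lieg$-submodule generated by
$e^{\gd'+h\gd}$. It is graded by $Q$, and we write $M(\gb)=M\cap V(\gb)$.
The next lemma is the main step.

\begin{lemma}\label{key}
Let $\gb=\gd'+(h-n)\gd$ with $n\geq0$. Then $M(\gb)=P^h(\gb)$, and this
space has dimension $p_{N-1}(n)$.
\end{lemma}

\begin{proof}
We have $\lieh=\C\gd\oplus\C\gd'\oplus\liet$. Introduce one more grading on
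$F$ by
\[ \deg\gd'_{-m}=1,\qquad\deg\gd_{-m}=-1,\qquad\deg x_{-m}=0\quad(x\in\liet).\]
For $m>0$ we have $\gd'_m=m\,\partial/\partial\gd_{-m}$ and
$\gd_m=m\,\partial/\partial\gd'_{-m}$. Thus all non-zero modes of $\gd'$
have degree $1$, those of $\gd$ have degree $-1$, and those of $\liet$ have
degree $0$. The grading comes from a one-parameter group of isometries, so
the operators $L^F_m$ have degree $0$.

The {\em symbol} of a vector is its component of top degree. For a
finite-dimensional subspace $X\subset F$, let $\gr X$ be the span of the
symbols of its elements. Then $\dim\gr X=\dim X$. If an operator maps $X$
to $X'$, then its component of top degree maps $\gr X$ to $\gr X'$.

Let $S\subset F$ be the subalgebra generated by the $\gd'_{-m}$ and the
$x_{-m}$ with $x\in\liet$. Its part $S_n$ of level $n$ has dimension
$p_{N-1}(n)$. Put $j=h-n$, so that $\gb=\gd'+j\gd$. By \eqref{Ln}, on
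$V(\gb)$ we have
\[ L_m=\gd'_m+L_m^F+j\gd_m,\qquad m>0, \]
where the three terms have degrees $1,0,-1$. The symbol of a primary vector
is therefore killed by all $\gd'_m$ with $m>0$. This means that it does not
involve the variables $\gd_{-m}$. Hence
\begin{equation}\label{upper}
\gr M(\gb)\subset\gr P^h(\gb)\subset S_n .
\end{equation}
It remains to prove that the subspace
\[ G=\bigoplus_{n\geq0}\gr M\big(\gd'+(h-n)\gd\big)\subset S \]
is all of $S$. It contains $1$, and we shall show that it is stable under
multiplication by each generator of $S$.

First let $x\in\liet$ and $m>0$. By Lemma \ref{transv}, the operator
$(x_{-1}e^{-m\gd})_{(0)}$ maps $M(\gb)$ to $M(\gb-m\gd)$. Since
$(x|\gd)=0$ and $(\gb|\gd)=1$, formula \eqref{vop} shows that it equals
\[ \pm\operatorname{Res}_{z}\ \Big(\sum_k x_kz^{-k-1}\Big)\,z^{-m}\,
(1+\cdots)\,dz , \]
where every omitted term contains a non-zero mode of $\gd$ and has negative
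degree. Its component of top degree is $\pm x_{-m}$. Thus $G$ is stable
under multiplication by $x_{-m}$.

Now we use the second hyperbolic plane. The vector $\nu=\gd'-j\gd$ is
orthogonal to $\gb$ and to $U'$. By Lemma \ref{transv}, the transvection
$E_{\eta,\nu}$ belongs to $W$, and it fixes $\gb$. By Lemma \ref{sl2}(b),
its natural action on $F=V(\gb)$ preserves $M(\gb)$. This action is
unipotent in each level. Hence $M(\gb)$ is also preserved by its logarithm,
which is the derivation of $F$ induced by $J_{\eta,\nu}$. The operator
$J_{\eta,\nu}$ kills $\eta$ and $K$, and
\[ \eta'\mapsto\gd'-j\gd,\qquad\gd\mapsto-\eta,\qquad\gd'\mapsto j\eta . \]
Its component of top degree has degree $1$ and is given by
$\eta'\mapsto\gd'$, $\gd\mapsto-\eta$. On $S$ this component acts as
\[ D=\sum_{m>0}\gd'_{-m}\,\frac{\partial}{\partial\eta'_{-m}} . \]
The operator $D$ does not depend on $j$, so it preserves the whole of $G$.
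Since $\eta'\in\liet$, the space $G$ is also stable under the commutators
\[ [D,\eta'_{-m}]=\gd'_{-m} . \]
Therefore $G=S$, and both inclusions in \eqref{upper} are equalities.
\end{proof}

\subsection{Arbitrary roots}

We now pass from the plane $U$ to the whole lattice.

\begin{theorem}\label{gen}
For every $\gb\in Q\setminus R$ we have $M(\gb)=P^h(\gb)$, and
\begin{equation}\label{dimP}
\dim P^h(\gb)=p_{N-1}\big(h-\tfrac12(\gb|\gb)\big).
\end{equation}
\end{theorem}

\begin{proof}
Let $\Sigma$ be the set of $\gb\in Q$ for which $M(\gb)=P^h(\gb)$. By Lemma
\ref{sl2}, it is $W$-invariant, and it contains $\gb$ whenever it contains
$\gb-\ga$ for some $\ga\in\Delta$ with $(\gb|\ga)\geq1$. Take
$\gb\notin R$ and put $d=(\gb|\gd)$.

Suppose that $d=1$. All vectors $\gd'+j\gd$ lie in $\Sigma$: for $j\leq h$
this is Lemma \ref{key}, and for $j>h$ the space $P^h(\gd'+j\gd)$ is zero.
We have
\[ E_{\gd,y}(\gd'+j\gd)=\gd'+y+\big(j-\tfrac12(y|y)\big)\gd,\qquad
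y\in U^\perp , \]
and every $\gb$ with $d=1$ has this form. Hence $\gb\in\Sigma$.

Suppose that $d\neq0$. For $m\in\Z$ consider the vectors
\[ \ga=(d-1)\gd'+m\gd\pm\big(\eta+(1-m(d-1))\eta'\big). \]
They have square $2$ and satisfy $(\ga|\eta')=\pm1$, so they lie in
$\Delta$. Also $(\gb-\ga|\gd)=1$, and so $\gb-\ga\in\Sigma$. The number
$(\gb|\ga)$ is an affine function of $m$ with slope
$d\mp(d-1)(\gb|\eta')$. The two slopes add up to $2d\neq0$. We can
therefore choose the sign and $m$ so that $(\gb|\ga)\geq1$. Hence
$\gb\in\Sigma$.

Finally, suppose that $d=0$. The vectors $\ga=E_{\gd,y}(\gd'+\gd)$,
$y\in U^\perp$, lie in $\Delta$, and together with $\gd$ they span $\lieh$.
As $\gb\notin R$, one of them has $(\gb|\ga)\neq0$. Then
$(s_\ga\gb|\gd)=-(\gb|\ga)\neq0$. Thus $s_\ga\gb\in\Sigma$, and so
$\gb\in\Sigma$.

By \eqref{Ln}, the dimension of $P^h(\gb)$ depends only on the complex
quadratic space $\lieh$ and on the orbit of $\gb$ under its isometry group.
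Two vectors of the same square that lie outside the radical are in one
orbit. Indeed, isometries of the form $x\mapsto x+(x|y)\rho$, with $\rho$
in the radical, move them into a fixed non-degenerate complement of the
radical, where Witt's theorem applies. So \eqref{dimP} follows from Lemma
\ref{key}.
\end{proof}

\begin{corollary}\label{main}
For every lattice of the form \eqref{complete} we have $\lieg=\liep$, and
the root multiplicities are those listed in the Theorem of the Introduction.
\end{corollary}

\begin{proof}
Take $h=1$. Since $\gd'+\gd\in\Delta$, the image of $M$ in $\liep$ lies in
$\lieg$. Hence $\lieg_\gb=\liep_\gb$ for $\gb\notin R$. Formula
\eqref{mult} follows from \eqref{dimP} with $h=1$ and $h=0$, and from the
injectivity of $L_{-1}$.

Let $\rho\in R$. Then $P^1(\rho)$ consists of all $x_{-1}e^\rho$ with
$x\in\lieh$, and $L_{-1}P^0(\rho)$ is spanned by $\rho_{-1}e^\rho$. This
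gives the dimension of $\liep_\rho$. Since $\Delta+R=\Delta$, the algebra
$\lieg$ contains $[e^\ga,e^{-\ga+\rho}]=\pm\ga_{-1}e^\rho$ for all
$\ga\in\Delta$. These elements span $\liep_\rho$.
\end{proof}

\section{Lie algebras from singularities}\label{sing}

We return to the Milnor lattice of a singularity $f$. We need three known
facts about its vanishing cycles; see \cite{Ga} for the Dynkin diagrams of
unimodal singularities, and \cite{E1} and \cite[Chapter 5]{E2} for the
description of $\Delta$.
\begin{itemize}
\item[(i)] If $f$ is simple or simple elliptic, then $Q$ is the sum of an
$ADE$ root lattice and of $R$, which has rank $0$ or $2$ respectively. The
set $\Delta$ consists of all vectors of square $2$.
\item[(ii)] If $f$ is the cusp $T_{a,b,c}$, then $Q=Q_0\oplus R$ and
$\Delta=\Delta_0+R$, where $R$ has rank $1$. Here $Q_0$ and $\Delta_0$ are
the root lattice and the set of real roots of the Kac--Moody algebra with
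the star-shaped diagram $T_{a,b,c}$. The lattice $Q_0$ is non-degenerate.
\item[(iii)] In all other cases, $Q$ contains the orthogonal sum of two
hyperbolic planes and $A_2$, and $\Delta$ is given by \eqref{Delta}. This is
Ebeling's theorem.
\end{itemize}
Note that $\Delta+R=\Delta$ in all three cases.

\begin{proof}[Proof of the Theorem of the Introduction]
In case (iii) the hyperbolic planes split off, because they are unimodular.
So $Q$ has the form \eqref{complete}, and Corollary \ref{main} applies.

In case (i) the form is semi-definite. The weight one part of $V$ is
spanned by the $e^\ga$ with $\ga\in\Delta$ and the $x_{-1}e^\rho$ with
$\rho\in R$. The last paragraph of the proof of Corollary \ref{main}
applies unchanged. It shows that $\lieg=\liep$ and gives the multiplicities.

Consider case (ii). Setting $e^\rho=1$ and $\rho_{-n}=0$ for $\rho\in R$
defines a homomorphism of $V$ onto the lattice vertex algebra of $Q_0$. It
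commutes with the $L_n$ and is split by the obvious inclusion. It therefore
induces a surjection $\liep(Q)\to\liep(Q_0)$. The image of $\lieg$ is
generated by the $e^\ga$ with $\ga\in\Delta_0$, and so is a quotient of the
Kac--Moody algebra. It suffices to find a root whose multiplicity in the
Kac--Moody algebra is smaller than its multiplicity in $\liep(Q_0)$.

Let $a\leq b\leq c$. The diagram $T_{a,b,c}$ contains $T_{3,3,4}$,
$T_{2,4,5}$ or $T_{2,3,7}$. Each of these is obtained from an affine diagram
$E_k^{(1)}$, $k=6,7,8$, by attaching a node $\ga$ to the affine node. Let
$\theta$ be the basic imaginary root of $E_k^{(1)}$, so that
$(\ga|\theta)=-1$. The vector $\gb=\ga+2\theta$ has square $-2$. The root
spaces in which $\ga$ occurs once, and in which all other simple roots
belong to $E_k^{(1)}$, form the dual of the basic representation of
$E_k^{(1)}$ (cf.\ \cite{FF}). Hence $\gb$ has multiplicity
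$p_k(2)=k(k+3)/2$ in the Kac--Moody algebra.

On the other hand, let $N_0\geq k+2$ be the rank of $Q_0$. Formula
\eqref{dimP} depends only on the complex quadratic space, so it holds for
$Q_0$ as well. It gives
\[ \dim\liep(Q_0)_\gb=p_{N_0-1}(2)-p_{N_0-1}(1)=\frac{N_0(N_0-1)}2
\geq\frac{k(k+3)}2+1 . \]
Thus $\lieg\neq\liep$.
\end{proof}

We turn to the analogue of the affine Kac--Moody algebra. The Fourier modes
of all fields of $V$ form the Lie algebra
\[ \operatorname{Lie}(V)=V[t,t^{-1}]\big/
\operatorname{Im}(L_{-1}+\partial_t),\qquad a_{(m)}=a\,t^m . \]
Let $\widehat Q=Q\oplus\Z\kappa$, where $\kappa$ is orthogonal to all of
$\widehat Q$. The vertex algebra of $\widehat Q$ is the tensor product of
$V$ with the algebra of differential polynomials in one invertible variable
$X=e^\kappa$. The substitution $X=t$ is a homomorphism of vertex algebras
to $V\otimes\C[t,t^{-1}]$. It induces a homomorphism of Lie algebras
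\[ \liep(\widehat Q)\to\operatorname{Lie}(V),\qquad
e^{\ga+m\kappa}\mapsto e^\ga_{(m)} . \]

\begin{corollary}\label{affine}
If $f$ is not a cusp, then the Lie algebra generated by the modes
$e^\ga_{(m)}$, where $\ga\in\Delta$ and $m\in\Z$, is the image of
$\liep(\widehat Q)$.
\end{corollary}

\begin{proof}
In case (iii), the lattice $\widehat Q$ has the form \eqref{complete}, and
its set \eqref{Delta} is $\Delta+\Z\kappa$. By Corollary \ref{main}, the
vectors $e^{\ga+m\kappa}$ generate $\liep(\widehat Q)$. In case (i) the
lattice $\widehat Q$ is semi-definite, and we argue as above.
\end{proof}

\noindent{\em Remark.} For a simple singularity,
$\liep(\widehat Q)=\lieg[t,t^{-1}]\oplus\C\kappa_{-1}$ is the affine
Kac--Moody algebra without its derivation. The realizations in \cite{FGM}
come from twisting it by the classical monodromy. For the other
singularities covered by Corollary \ref{affine}, the corollary describes
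the modes that one obtains in place of the affine algebra. They are the
specializations at $X=t$ of those weight one primary vectors that are
polynomial in the derivatives of $X$. \qed

\section{Invariants and irreducibility}\label{duality}

In this section $f$ is not simple. If $R=0$, then we are in case (iii), and
we denote by $\Vir\subset F$ the vertex subalgebra generated by the
conformal vector. Let $F_R\subset F$ be generated by the $\rho_{-n}$ with
$\rho\in R$. The subalgebra $V_R=\bigoplus_{\rho\in R}F_R\,e^\rho$ is
central in $V$.

\subsection{Invariants}

The intersection $F\cap V^\lieg$ is the joint kernel in $F$ of the
screening operators $e^\ga_{(0)}$. This is the $W$-algebra as defined in
\cite{BM}.

\begin{theorem}\label{inv}
We have $V^\lieg=\Vir$ if $R=0$, and $V^\lieg=V_R$ if $R\neq0$. In both
cases $(V^{\otimes k})^\lieg=(V^\lieg)^{\otimes k}$ for all $k\geq1$.
\end{theorem}

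\begin{proof}
The subalgebras $\Vir$ and $V_R$ consist of invariants. Conversely,
$V^\lieg$ is $Q$-graded and is killed by all $\ga_0$, so it lies in
$\bigoplus_{\rho\in R}V(\rho)$. Multiplication by $e^\rho$ commutes with
$\lieg$. It is therefore enough to find the invariants in $F$.

Fix $\ga\in\Delta$ and write $F=F_\ga\otimes F_{\ga^\perp}$, according to
$\lieh=\C\ga\oplus\ga^\perp$. The kernel of $e^\ga_{(0)}$ in $F_\ga$ is the
Virasoro vertex algebra of central charge $1$ generated by $\ga_{-1}^2/4$
\cite{Se}. The kernel in $F$ is its tensor product with $F_{\ga^\perp}$.
Let $\partial=L^F_{-1}$, which is the derivation
$x_{-n}\mapsto nx_{-n-1}$, and put
$\omega_\ga^{(j)}=\partial^j(\ga_{-1}^2)$. These polynomials are
algebraically independent, because the highest mode that occurs in
$\omega_\ga^{(j)}$ is $\ga_{-j-1}$. Up to constants, monomials in them are
the terms of top polynomial degree of the Poincar\'e--Birkhoff--Witt basis
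of the Virasoro vertex algebra. Hence the top term of any invariant in $F$
lies in
\[ A=\bigcap_{\ga\in\Delta}A_\ga,\qquad
A_\ga=\C[\omega_\ga^{(0)},\omega_\ga^{(1)},\dots]\otimes F_{\ga^\perp}. \]
When $R=0$, choose an orthonormal basis $u^a$ of $\lieh$ and put
$\omega^{(j)}=\partial^j\sum_a(u^a_{-1})^2$. These polynomials lie in $A$.
By induction on the polynomial degree, it suffices to prove that
$A=F_R$ when $R\neq0$, and that $A=\C[\omega^{(0)},\omega^{(1)},\dots]$
when $R=0$.

Take $\varphi\in A\setminus F_R$. Let $m>0$ be the largest integer such
that $x_m\varphi\neq0$ for some $x\in\lieh$. As an element of $A_\ga$, the
polynomial $\varphi$ involves no $\omega_\ga^{(j)}$ with $j\geq m$, since
for the largest such $j$ we would have $\ga_{j+1}\varphi\neq0$. Therefore
\begin{equation}\label{div}
\ga_m\varphi=c\ \ga_{-1}\,
\frac{\partial\varphi}{\partial\omega_\ga^{(m-1)}},\qquad\ga\in\Delta,
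\end{equation}
where $c$ is a non-zero constant.

Suppose that $R$ contains $\rho\neq0$. For all $s\in\Z$ we have
$\ga+s\rho\in\Delta$ and $(\ga+s\rho)_m=\ga_m$. By \eqref{div}, the
polynomial $\ga_m\varphi$ is divisible by all the linear forms
$\ga_{-1}+s\rho_{-1}$, and so it is zero. Since $\Delta$ spans $\lieh$,
this contradicts the choice of $m$. Thus $A=F_R$.

Suppose that $R=0$. By Lemma \ref{transv}, the Zariski closure of $\Delta$
is stable under $E_{\gd,y}$ and $E_{\gd',y}$ for all $y\in\liet$. These
transvections generate $SO(\lieh)$, so the closure is the whole quadric
$(x|x)=2$. The condition that $x_{-1}$ divides $x_m\varphi$ is closed and
homogeneous in $x\neq0$. By \eqref{div}, it holds for all $x\neq0$.
Evaluate at a generic point of $\operatorname{Spec}F$. The linear form
$x\mapsto x_m\varphi$ then vanishes on the kernel of the linear form
$x\mapsto x_{-1}$. Hence there is a function $\psi$ such that
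\[ x_m\varphi=x_{-1}\psi\qquad\text{for all }x\in\lieh . \]

If $m=1$, this says that $\varphi$ is an $SO(\lieh)$-invariant polynomial
in the $u^a_{-1}$, and so is a polynomial in $\omega^{(0)}$. If $m>1$, it
says that $\varphi$ depends on the variables $u^a_{-m}$ only through
$\sum_au^a_{-1}u^a_{-m}$. Equivalently,
\[ \varphi=\chi\cdot(\omega^{(m-1)})^d+
\text{lower powers of }\omega^{(m-1)},\qquad d\geq1, \]
with coefficients that are rational functions of the $u^a_{-n}$, $n<m$.
Applying $\ga_m$ to this formula $d$ times gives a non-zero multiple of
$\chi\,\ga_{-1}^d$. Comparing with \eqref{div}, we find that $\chi$ is a
constant multiple of $(\partial/\partial\omega_\ga^{(m-1)})^d\varphi$.
Thus $\chi\in A_\ga$ for every $\ga$, that is, $\chi\in A$. By induction on
$m$, it is a polynomial in the $\omega^{(j)}$. Subtracting
$\chi\cdot(\omega^{(m-1)})^d$ from $\varphi$ and using induction on $d$, we
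conclude that $\varphi$ is such a polynomial too.

It remains to treat tensor powers. Let $v\in V^{\otimes k}$ be invariant.
The smallest subspace $Z\subset V$ with $v\in Z\otimes V^{\otimes(k-1)}$
is a finite-dimensional $\lieg$-submodule. By Lemma \ref{sl2}(b), the
degrees $\gb\in Q$ that occur in $Z$ form a finite $W$-invariant set. If
$\gb\notin R$, then $(\gb|\ga)\neq0$ for infinitely many $\ga\in\Delta$.
This follows from $\Delta+R=\Delta$ when $R\neq0$, and from the density of
$\Delta$ in the quadric when $R=0$. So the orbit of such a $\gb$ is
infinite, and all degrees in $Z$ lie in $R$. Since $e^\ga_{(0)}$ shifts
degrees by $\ga\notin R$, it kills $Z$. Thus $Z\subset V^\lieg$. The same
argument applies to each tensor factor.
\end{proof}

\subsection{Irreducibility}

Assume from now on that $R=0$. Recall from \cite{B} that $V$ has a
non-degenerate symmetric bilinear form $B$ that pairs $V(\gb)$ with
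$V(-\gb)$. The adjoint of $x_n$ is $-x_{-n}$, the adjoint of $L_n$ is
$L_{-n}$, and the elements of $\liep$ act by skew-adjoint operators. The
{\em null vectors} of $P^h$ are the elements of the radical of $B$ on $P^h$.

We shall use two classical results. The first is Brower's description of
the spectrum \cite{Br}; see also \cite{GN}. For $\gb\neq0$, the rank of $B$
on $P^1(\gb)\times P^1(-\gb)$ is the coefficient of $q^n$,
$n=1-\frac12(\gb|\gb)$, in
\begin{equation}\label{brower}
\operatorname{ch}L(26-N,0)\cdot\prod_{m\geq1}(1-q^m)^{-(N-2)}.
\end{equation}
Here $L(c,0)$ is the irreducible Virasoro module of central charge $c$ and
highest weight $0$. The second result says that
$\operatorname{ch}L(c,0)=\prod_{m\geq2}(1-q^m)^{-1}$ unless
$c=1-6(s-t)^2/st$ for coprime integers $s,t\geq2$ (see \cite{GK}).

\begin{theorem}\label{irr}
Let $f$ be a non-simple singularity with non-degenerate intersection form.

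{\rm(a)} For every integer $h\neq0$, the $\lieg$-module $P^h$ is generated
by $e^{\gd'+h\gd}$. Its null vectors form its unique maximal submodule.

{\rm(b)} The Lie algebra $\lieg$ is simple if and only if $N\neq26$. If
$N=26$, then $\lieg$ has a unique simple quotient, in which a non-zero $\gb$
has multiplicity $p_{24}(1-\frac12(\gb|\gb))$.
\end{theorem}

\begin{proof}
Let $M$ be the submodule generated by $e^{\gd'+h\gd}$. In view of Theorem
\ref{gen}, to prove that $M=P^h$ we only have to show that $M(0)=P^h(0)$.
The form $B$ is positive definite on the real form of $F$ generated by the
$\sqrt{-1}\,u^a_{-n}$, and the $L_n$ preserve this real form. Consequently
$B$ is non-degenerate on $P^h(0)$. For the same reason $\Vir$ is an
irreducible Virasoro module, and it has no primary vectors of non-zero
weight.

Let $v\in P^h(0)$ be orthogonal to $M(0)$. For $\ga\in\Delta$, the operator
$C=e^{-\ga}_{(0)}e^\ga_{(0)}$ on $P^h(0)$ is self-adjoint. Its image lies
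in $M(0)$, because $P^h(\ga)=M(\ga)$. Hence $Cv=0$. In a
finite-dimensional $\mathfrak{sl}_2$-module, a vector of weight zero that
is killed by $C$ is invariant. So $v\in V^\lieg$. By Theorem \ref{inv} we
have $v\in\Vir$, and therefore $v=0$. This proves that $M=P^h$.

Put $\gamma=\gd'+h\gd$. Replacing $\gd,\gd'$ by their negatives, we see that
$e^{-\gamma}$ also generates $P^h$. Every submodule is $Q$-graded, since
$\lieh\subset\lieg$ and $R=0$. A proper submodule has zero intersection
with $P^h(\gamma)=\C e^\gamma$. It is therefore orthogonal to
$e^{-\gamma}$, and hence to all of $P^h$. On the other hand, $e^\gamma$ is
not a null vector. This proves (a).

The ideals of $\lieg=P^1/L_{-1}P^0$ correspond to the submodules of $P^1$
that contain $L_{-1}P^0$. By (a), the algebra $\lieg$ has a unique simple
quotient, and its root multiplicities are the ranks of $B$. At $\gb=0$ the
rank is $N=\dim\lieg_0$. For $\gb\neq0$ the ranks are given by
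\eqref{brower}. For coprime $s,t\geq2$, the number $1-6(s-t)^2/st$ is an
integer only if $st$ divides $6$, and then it is $0$. Thus for $N\neq26$
the series \eqref{brower} equals
\[ (1-q)\prod_{m\geq1}(1-q^m)^{-(N-1)}. \]
Its coefficients are the multiplicities \eqref{mult}, so $\lieg$ is simple.
For $N=26$ the module $L(0,0)$ is one-dimensional, and the ranks are
$p_{24}(n)$. Since $p_{24}(2)=324$, while $p_{25}(2)-p_{25}(1)=325$, the
algebra $\lieg$ is not simple.
\end{proof}

\noindent{\em Remark.} Two questions remain open. For the cusps, the root
multiplicities of $\lieg$ are not known; the proof in Section \ref{sing}
ties them to those of the Kac--Moody algebras $T_{a,b,c}$. For the
singularities in case (iii), we do not know whether the surjection from
Slodowy's intersection matrix algebra onto $\lieg$ is an isomorphism. A
positive answer would give a presentation of the Lie algebra of physical
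states in terms of the Dynkin diagram of the singularity. \qed

\begin{thebibliography}{GGRT}

\bibitem[BM]{BM} B. Bakalov and T. Milanov, {\em $W$-constraints for the
total descendant potential of a simple singularity}, Compos. Math. {\bf 149}
(2013), 840--888.

\bibitem[B]{B} R. Borcherds, {\em Vertex algebras, Kac--Moody algebras, and
the Monster}, Proc. Nat. Acad. Sci. USA {\bf 83} (1986), 3068--3071.

\bibitem[Br]{Br} R. Brower, {\em Spectrum-generating algebra and no-ghost
theorem for the dual model}, Phys. Rev. D {\bf 6} (1972), 1655--1662.

\bibitem[DDF]{DDF} E. Del Giudice, P. Di Vecchia and S. Fubini, {\em General
properties of the dual resonance model}, Ann. Physics {\bf 70} (1972),
378--398.

\bibitem[E1]{E1} W. Ebeling, {\em An arithmetic characterisation of the
symmetric monodromy groups of singularities}, Invent. Math. {\bf 77} (1984),
85--99.

\bibitem[E2]{E2} W. Ebeling, {\em The monodromy groups of isolated
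singularities of complete intersections}, Lecture Notes in Math. {\bf 1293},
Springer, 1987.

\bibitem[FF]{FF} A. Feingold and I. Frenkel, {\em A hyperbolic Kac--Moody
algebra and the theory of Siegel modular forms of genus $2$}, Math. Ann.
{\bf 263} (1983), 87--144.

\bibitem[FGM]{FGM} E. Frenkel, A. Givental and T. Milanov, {\em Soliton
equations, vertex operators, and simple singularities}, Funct. Anal. Other
Math. {\bf 3} (2010), 47--63; arXiv:0909.4032.

\bibitem[Fr]{Fr} I. Frenkel, {\em Representations of Kac--Moody algebras and
dual resonance models}, Lectures in Appl. Math. {\bf 21}, AMS, 1985,
325--353.

\bibitem[FK]{FK} I. Frenkel and V. Kac, {\em Basic representations of affine
Lie algebras and dual resonance models}, Invent. Math. {\bf 62} (1980),
23--66.

\bibitem[Ga]{Ga} A. Gabrielov, {\em Dynkin diagrams of unimodal
singularities}, Funct. Anal. Appl. {\bf 8} (1974), 192--196.

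\bibitem[GN]{GN} R. Gebert and H. Nicolai, {\em On $E_{10}$ and the DDF
construction}, Comm. Math. Phys. {\bf 172} (1995), 571--622.

\bibitem[GM]{GM} A. Givental and T. Milanov, {\em Simple singularities and
integrable hierarchies}, Progr. Math. {\bf 232}, Birkh\"auser, 2005,
173--201; arXiv:math/0307176.

\bibitem[GGRT]{GGRT} P. Goddard, J. Goldstone, C. Rebbi and C. Thorn, {\em
Quantum dynamics of a massless relativistic string}, Nuclear Phys. B
{\bf 56} (1973), 109--135.

\bibitem[GK]{GK} M. Gorelik and V. Kac, {\em On simplicity of vacuum
modules}, Adv. Math. {\bf 211} (2007), 621--677.

\bibitem[K]{K} V. Kac, {\em Vertex algebras for beginners}, 2nd ed., AMS,
1998.

\bibitem[KW]{KW} V. Kac and M. Wakimoto, {\em Exceptional hierarchies of
soliton equations}, Proc. Sympos. Pure Math. {\bf 49}, Part 1, AMS, 1989,
191--237.

\bibitem[M1]{M1} T. Milanov, {\em The phase factors in singularity theory},
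preprint, 2015.

\bibitem[M2]{M2} T. Milanov, {\em Elliptic orbifold lines and integrable
hierarchies}, arXiv:2606.08909.

\bibitem[Sa]{Sa} K. Saito, {\em Towards a categorical construction of Lie
algebras}, Adv. Stud. Pure Math. {\bf 50} (2008), 101--175.

\bibitem[SY]{SY} K. Saito and D. Yoshii, {\em Extended affine root system IV
(simply-laced elliptic Lie algebras)}, Publ. Res. Inst. Math. Sci. {\bf 36}
(2000), 385--421.

\bibitem[Se]{Se} G. Segal, {\em Unitary representations of some infinite
dimensional groups}, Comm. Math. Phys. {\bf 80} (1981), 301--342.

\bibitem[Sl]{Sl} P. Slodowy, {\em Beyond Kac--Moody algebras, and inside},
CMS Conf. Proc. {\bf 5}, AMS, 1986, 361--371.

\end{thebibliography}

\end{document}
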